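# Competition in a system of Brownian particles: Hydrodynamics to within one particle and the edge of the swarm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Krapivsky, Vilk and Meerson, $N$ Brownian particles compete in random pairs, and the competitor nearer to the origin is reset to it. The model has so far been described by a hydrodynamic theory at $N=\infty$, supplemented by estimates and simulations at the edge of the swarm. We prove that the hydrodynamic theory gives the mean number of particles beyond any distance with an error between 0 and 1, for every $N$ and at every time. The proof compares the system with independent particles on a cone of submodular functions that the dynamics preserves. The same comparison controls the swarm radius $\ell$. For $2\ln N\le t\ll N$ the outermost particles obey Poisson statistics and $\ell^2\simeq 4t\ln(N/t)$, which corrects an earlier formula. For $t\gg N$, $\ell/\sqrt N$ converges to a nondegenerate random variable with an exponential tail and a mean between 2.26 and 2.78. We find the exact steady-state tail exponent for every rank at finite $N$, and show that the leader follows a free Brownian motion up to a logarithmic error. The results extend to competition among $n$ particles, where hydrodynamics errs by at most $n-1$ particles.

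## I. Introduction

Resetting a Brownian particle to a fixed point is one of the simplest ways to produce a nonequilibrium steady state [1,2]. With many particles, the reset rule can also create strong correlations, which are most visible among the outermost particles [3,4]. Rules that depend on rank connect these systems to branching Brownian motions with selection [5], including the Brownian bees [6]. Hydrodynamic limits have been proved for several models in which a particle jumps onto another one selected by rank [7–9]. Those limits describe finite fractions of the population at fixed times.

Krapivsky, Vilk and Meerson [10] introduced a reset model that favors the particles far from the origin: two particles are picked at random, and the nearer one is reset. They obtained a hydrodynamic equation, known from the spread of critical epidemics [11], whose steady state has a power-law tail. By extrapolating this tail to the last particle, they estimated that the radius $\ell$ of the swarm, with the leader excluded, saturates at a value of order $\sqrt N$. Their simulations gave $\bar\ell\simeq2.3\sqrt N$ and $\mathrm{var}\,\ell\simeq0.53N$. They proposed a scenario for the leader and left the theory of the radius fluctuations open. To our knowledge, these predictions have not been proved.

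Here we treat the model at finite $N$. Let $K(x,t)$ be the number of particles farther than $x$ from the origin, and let $NR(x,t)$ be its hydrodynamic value. For independent, identically distributed initial positions, we prove that

$$0\le\langle K(x,t)\rangle-NR(x,t)\le1\qquad\text{for all }N,\ x,\ t .$$

The constant 1 cannot be reduced.

The inequalities behind this bound remain informative where only a few particles are present. They give the limit law of $\ell$ while the swarm is growing, and show that the growth stops at $t\sim N$. In the steady state they yield a limit law for $\ell/\sqrt N$, its tail, and explicit bounds on its mean. We also show that the $k$th particle behind the leader has a tail exponent proportional to $1+\sqrt2+\dots+\sqrt k$. Poisson statistics would give $k$ instead.

Several of our tools are established ones. Markov processes can be ordered by comparing their generators on an invariant cone of functions [12]. Jensen's inequality has been used to bound means by mean-field equations [13], and occupancy processes have been compared with their independent-site approximations [14]. Monotone couplings similar to ours appear in Ref. [8], and the use of solutions that blow up at a boundary goes back to Keller and Osserman [15]. The new step is to show that competition preserves submodularity. This supplies the bound that Jensen's inequality does not give.

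Section II proves the bound on the hydrodynamic error. Section III treats the growing swarm, Sec. IV the steady state, and Sec. V the leader. Section VI extends the results to $n$ competitors, and Sec. VII discusses what remains open.

## II. Hydrodynamic theory at finite $N$

As in Ref. [10], the diffusion constant is 1 and competitions occur at total rate $N$. Each pair therefore carries a Poisson clock of rate $\lambda=2/(N-1)$. The rules involve only the distances $Y_i=|x_i|$, which are reflected Brownian motions between resets. The largest distance $X$ belongs to the leader. We call the other particles followers, and the second largest distance is the swarm radius $\ell$. We write $m=\langle K\rangle$.

The hydrodynamic equation is

$$R_t=R_{xx}-R^2,\qquad R(0,t)=1, \tag{1}$$

where $R(x,0)$ is the probability that a particle starts beyond $x$. In the notation of Ref. [10], $R=2r$. The steady state is $R_0(x)=(1+x/\sqrt6)^{-2}$.

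We will need a wider class of systems. There are $M$ particles, and each subset of size $j\ge1$ has a clock of rate $\lambda_j$. When a clock rings, the lowest member of its subset is reset. This lowers $K(x)$ by one exactly when the whole subset lies beyond $x$. Hence

$$m_t=m_{xx}-\langle\beta(K)\rangle,\qquad m(0,t)=M,\qquad \beta(k)=\sum_j\lambda_j\binom kj . \tag{2}$$

To make Eq. (2) precise, let $q_t(y,x)$ be the probability that a free particle started at distance $y$ is beyond $x$ at time $t$. Then

$$\partial_yq_t(y,x)=\gamma_t(x-y)-\gamma_t(x+y)\ge0,\qquad \gamma_t(x)=\frac{e^{-x^2/4t}}{\sqrt{4\pi t}},$$

which is the Dirichlet heat kernel. Dynkin's formula for $\sum_iq_{t-s}(Y_i(s),x)$ gives the integral form of Eq. (2) with this kernel. Since the kernel is nonnegative, the usual comparison principle for bounded subsolutions and supersolutions applies.

*Monotonicity.* The following properties hold, with infinite positions allowed.

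(a) Moving particles outward initially increases $K(\cdot,t)$ at all later times, in a suitable coupling.

(b) Adding a particle at fixed $\lambda_j$ has the same effect.

(c) If all particles start at the origin, $K(\cdot,t)$ increases stochastically with $t$. If they all start at infinity, it decreases.

To prove (a), use the same clocks and the same Brownian motions $W_i$ in both systems. Free motion sends $y$ to $\max\{y+W(t),\,W(t)-\min_{s\le t}W(s)\}$, which is nondecreasing in $y$. When the clock of a subset rings, sort its coordinates and replace the smallest by zero. This map preserves the coordinatewise order, and the relabeling does not change the law of $K$.

For (b), consider a ring that involves the extra particle. If another particle loses, give the loser's label the position of the extra particle, and send the extra label to zero. No original coordinate then decreases. Property (c) follows from (a) and the Markov property.

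*An invariant cone.* Let $\mathcal C$ consist of the bounded symmetric functions $F(y_1,\dots,y_M)$ that are nondecreasing and submodular. Submodularity means that the increment of $F$ caused by raising one coordinate is nonincreasing in every other coordinate. We claim that the evolution operator $P_t$ maps $\mathcal C$ into itself.

Submodularity survives nondecreasing changes of the individual coordinates, so free motion preserves $\mathcal C$. Now fix a subset $S$, and let $H$ be $F$ evaluated after the reset of the lowest member of $S$. This function is nondecreasing. To check submodularity, fix all coordinates except $y_i$ and $y_j$, and write $\vee$ and $\wedge$ for maximum and minimum. There are four cases.

1. If neither index is in $S$, the property is inherited from $F$.
2. If only $i$ is in $S$, then $y_i$ enters through $y_i\vee c$, where $c$ is the lowest other member of $S$. If $S=\{i\}$, it does not enter at all.
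3. If $S=\{i,j\}$, then $H$ is a nondecreasing function of $y_i\vee y_j$. Every such function is submodular.
4. Otherwise let $c$ be the lowest member of $S\setminus\{i,j\}$, and let $f$ denote $F$ as a function of the two survivors among $y_i,y_j,c$. Checking the possible orderings gives

$$H=f(y_i\vee c,\;y_j\vee c)+f\big(c\wedge(y_i\vee y_j),\;c\big)-f(c,c). \tag{3}$$

In Eq. (3) the first term is submodular because $f$ is, and the second is a nondecreasing function of $y_i\vee y_j$. Averaging over all $S$ of a given size restores symmetry. The total clock rate is constant, so $P_t$ is an average of compositions of free motions and such averaged resets. This proves the claim.

*Comparison with independent particles.* Let the initial distances be independent with a common law $\mu_0$, and define

$$g(R)=\frac1M\sum_j\lambda_j\binom MjR^j .$$

Let $\mu_t$ be the law of a single particle that is reset from $y$ at rate $g'(R(y,t))$, where $R(\cdot,t)$ is the tail of $\mu_t$ itself. The rate is bounded and Lipschitz in $R$, so Picard iteration defines $\mu_t$ uniquely. For $t>0$ this law has no atoms. The loss rate from $(x,\infty)$ is therefore $g(R(x,t))$, and $R_t=R_{xx}-g(R)$ with $R(0,t)=1$.

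Take $F\in\mathcal C$, and let $\Phi(s)$ be the average of $H=P_{t-s}F$ over $M$ independent distances with law $\mu_s$. Set

$$D_iH=H-H|_{y_i=0}\ge0 .$$

The true system and the independent particles have the same free motion. Only their reset terms contribute to Duhamel's formula, which gives

$$\Phi'(s)=\sum_i\sum_{S\ni i}\lambda_{|S|}\Big\langle\Big[\mathbf 1\{y_j>y_i\ \ \forall j\in S\setminus\{i\}\}-R(y_i,s)^{|S|-1}\Big]D_iH\Big\rangle . \tag{4}$$

Here we used $g'(R)=\sum_j\lambda_j\binom{M-1}{j-1}R^{j-1}$.

Condition on $y_i$. The bracket in Eq. (4) has zero mean and is nondecreasing in the other coordinates. Since $H\in\mathcal C$, the factor $D_iH$ is nonincreasing in them. By Harris's inequality [16], a nondecreasing and a nonincreasing function of independent variables are negatively correlated. Thus $\Phi'\le0$ and $\Phi(0)\ge\Phi(t)$.

If $\varphi$ is nondecreasing and concave, then $F=\varphi(K(x))$ belongs to $\mathcal C$. We obtain

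$$\langle\varphi(K(x,t))\rangle\ \ge\ \big\langle\varphi\big(\mathrm{Bin}(M,R(x,t))\big)\big\rangle, \tag{5}$$

where Bin denotes a binomial variable.

*The error of hydrodynamics.* For pair competition, $M=N$, $g(R)=R^2$ and $\beta(k)=k(k-1)/(N-1)$. Equation (5) with $\varphi(k)=k$ gives $m\ge NR$.

For the upper bound, set $w=(m-1)/(N-1)$. Since $\beta(k)\ge(k-1)_+^2/(N-1)$, Eq. (2) and Jensen's inequality give $w_t\le w_{xx}-w_+^2$. Also $w(0,t)=1$ and $w(x,0)\le R(x,0)$, so $w\le R$. We arrive at our first main result:

$$\boxed{\,0\le\langle K(x,t)\rangle-NR(x,t)\le1-R(x,t)\,} \tag{6}$$

for all $N\ge2$, $x>0$ and $t\ge0$. The difference approaches 1 when first $t$ and then $x$ tend to infinity, as Sec. IV will show.

Individual realizations are controlled too. Write $\langle|K-NR|\rangle=m-NR+2\langle(NR-K)_+\rangle$ and apply Eq. (5) with $\varphi(k)=-(NR-k)_+$. This gives

$$\langle|K-NR|\rangle\le1+\sqrt{NR}. \tag{7}$$

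Hence $K/(NR)\to1$ wherever $NR\to\infty$, however $x$ and $t$ depend on $N$.

## III. Relaxation and the halo

From now on, the particles start at the origin unless stated otherwise. Then $R$ increases with time toward $R_0$. The letter $C$ denotes constants independent of $N$, $x$ and $t$.

At early times the relative error of hydrodynamics is small at every distance. By Jensen's inequality, $m_t\le m_{xx}-m(m-1)/(N-1)$. Substitution shows that $e^{t/(N-1)}NR$ is a supersolution, so

$$NR\le m\le e^{t/(N-1)}NR. \tag{8}$$

We next bound the far tail of the halo. Let $\xi=x/\sqrt{4t}$, and let $Q(\nu,z)=\Gamma(\nu,z)/\Gamma(\nu)$ be the regularized incomplete gamma function. For $0<a<x$,

$$R_0(x)\,Q\!\left(\frac52,\frac{(x+\sqrt6)^2}{4t}\right)\le R(x,t)\le R_0(a)\,\mathrm{erfc}\,\frac{x-a}{\sqrt{4t}} . \tag{9}$$

The left side solves $w_t=w_{xx}-R_0w$, vanishes initially and is at most 1 at the origin. It is a lower bound because $R\le R_0$. The right side solves the heat equation on $x>a$ with boundary value $R_0(a)$.

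Choose $a=\sqrt t/\xi$ and use $Q(\nu,z)\asymp z^{\nu-1}e^{-z}$ for $z\ge1$, where $\asymp$ means equality up to bounded positive factors. Then

$$R(x,t)\asymp t^{-1}\xi\,e^{-\xi^2},\qquad 1\le\xi\le\sqrt t . \tag{10}$$

The upper bound holds for all $\xi\ge1$.

Now let $N\to\infty$ with $t\ge2\ln N$ and $t/N\to0$, and put $\Lambda=\ln(N/t)$. Fix $u>0$ and define $x$ by $NR(x,t)=u$. Equation (10) gives $\xi^2=\Lambda+\frac12\ln\Lambda+O(1)$. We show that $K(x,t)$ converges to a Poisson variable with mean $u$.

For $0\le z<1$, Eq. (5) with $\varphi(k)=-z^k$ gives $\langle z^K\rangle\le e^{-(1-z)u}$. For the opposite bound, put $s=t/2$ and $a=x/4$, and define two counts:

- $K_1$ counts the particles whose free continuation from time $s$, with resets ignored, stays beyond $a$ and ends beyond $x$ at time $t$.
- $K_2$ counts the particles that end beyond $x$ after visiting $[0,a]$ during $[s,t]$.

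Every particle beyond $x$ is included in one of them, so $K\le K_1+K_2$.

On $y>a$, the mean number of particles beyond $y$ that have made such a visit is a subsolution of the heat equation. It vanishes at time $s$. By Eq. (6), its boundary value is at most $NR_0(a)+1\le Ce^\Lambda$. Therefore

$$\langle K_2\rangle\le\eta:=Ce^\Lambda\,\mathrm{erfc}\,\frac{x-a}{\sqrt{4s}}\le Ce^{\Lambda-9\xi^2/8}\to0 .$$

Given the state at time $s$, the count $K_1$ is a sum of independent Bernoulli variables with parameters $q_i=q(Y_i(s))$. The reflection principle gives $q(y)=0$ for $y\le a$, and $q'(y)=\gamma_s(x-y)+\gamma_s(x+y-2a)$ for $y>a$. Thus

$$\langle K_1\rangle\le\int_a^\infty[\gamma_s(x-y)-\gamma_s(x+y-2a)]\,m(y,s)\,dy+\eta\le e^{s/(N-1)+sR_0(a)}\,u+\eta .$$

The last step uses Eq. (8) and the inequality $R_t\ge R_{yy}-R_0(a)R$ on $y>a$. Since $sR_0(a)\le12/\xi^2$, we have $\langle K_1\rangle\le u+o(1)$.

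By Eqs. (8) and (10), the mean number of particles beyond $7x/8$ at time $s$ is at most $C\xi e^{\Lambda-49\xi^2/32}$, which tends to zero. Also $q(y)\to0$ uniformly for $y\le7x/8$. Hence $\max_iq_i\to0$ in probability, and Jensen's inequality gives

$$\langle z^K\rangle\ge\Big\langle\prod_i[1-(1-z)q_i]\Big\rangle-\eta\ge e^{-(1-z)u}-o(1).$$

This proves the Poisson limit. In particular,

$$\Pr(X\le x)\to e^{-u},\qquad \Pr(\ell\le x)\to(1+u)e^{-u},\qquad u=NR(x,t), \tag{11}$$

and

$$\boxed{\,\ell^2=4t\left[\ln\frac Nt+\frac12\ln\ln\frac Nt+O(1)\right],\qquad 2\ln N\le t\ll N,\,} \tag{12}$$

where the $O(1)$ term is bounded in probability. The upper bound in Eq. (10) shows that the mean radius has the same leading behavior. The radius is thus self-averaging in this regime.

These results correct three formulas in the arXiv text of Ref. [10].

- The halo function $R/R_0$ decays as $\xi^3e^{-\xi^2}$, rather than $\xi^{-1}e^{-\xi^2}$.
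- The Lambert-function expression given there has the leading behavior $\bar\ell^{\,2}\simeq4t\ln(N\sqrt t)$. The correct logarithm is $\ln(N/t)$, which is also what the algebraic equation preceding that expression implies.
- Saturation does not occur at $t\sim N/\ln N$. By Eq. (12), $\ell\ll\sqrt N$ throughout $t\ll N$.

## IV. Steady state and the swarm radius

Introduce $y=\sqrt\lambda\,x$ and $\tau=\lambda t$. Every pair clock now has unit rate, and $N$ enters only as the number of particles.

If the leader is placed at infinity, the followers form a system of the class in Sec. II, with

$$M=N-1,\qquad\lambda_1=\lambda_2=1,\qquad\beta(k)=k(k+1)/2 .$$

We first show that this system describes the steady state.

Let $K^\uparrow$ count the followers when they too start at infinity. By property (c), it decreases in law to a limit $K_{\rm f}$. By property (a), the original system, with any initial state, can be coupled so that $K\le1+K^\uparrow$. In this coupling,

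$$\binom{1+K^\uparrow}2-\binom K2\ge1+K^\uparrow-K-\mathbf 1\{K=0\}.$$

Property (b), applied to a single free particle, gives $\Pr(K=0)\le\mathrm{erf}(y/\sqrt{4\tau})$. Thus $\delta=\langle1+K^\uparrow-K\rangle$ obeys $\delta_\tau\le\delta_{yy}-\delta+\mathrm{erf}(y/\sqrt{4\tau})$ and vanishes at $y=0$. Comparison yields

$$0\le\delta\le Ne^{-\tau}+\mathrm{erf}(y/\sqrt{4\tau})\to0 . \tag{13}$$

The ranked follower distances therefore converge in law to the state $K_{\rm f}$ from every initial condition. Taking the limit in Eq. (2), we find that $v=\langle K_{\rm f}\rangle$ satisfies

$$v''=\langle\beta(K_{\rm f})\rangle,\qquad v(0)=M. \tag{14}$$

Since $\beta(k)\ge k$, we have $v\le Me^{-y}$, so all followers stay at finite distances.

*Bounds on the profile.* Jensen's inequality gives $v''\ge v(v+1)/2$. Comparison with the decaying solution that blows up at the origin yields a bound independent of $N$:

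$$v(y)\le U(y)=\frac{3}{2\sinh^2(y/\sqrt8)} . \tag{15}$$

We define $y_*$ by $U(y_*)=1$, so that $y_*=\sqrt8\,\mathrm{arsinh}\sqrt{3/2}\approx2.918$.

For a lower bound, apply Eq. (5) to followers started at the origin. Here $g(R)=R+(M-1)R^2/2$, and $R$ increases to a stationary solution $R_{\rm f}$. The function $w=MR_{\rm f}$ satisfies $w''\le w+w^2/2$ and $w(0)=M$. Hence

$$MR_{\rm f}(y)\ge V(y+\epsilon_N),\qquad V(y)=\frac3{\sinh^2(y/2)}, \tag{16}$$

where $V''=V+V^2/2$, and $\epsilon_N=O(N^{-1/2})$ is defined by $V(\epsilon_N)=M$. Equation (5), with $\varphi(k)=k$ and $\varphi(k)=\min(k,1)$, now gives

$$v(y)\ge V(y+\epsilon_N),\qquad\Pr[K_{\rm f}(y)=0]\le e^{-V(y+\epsilon_N)} .$$

*The tail of the radius.* Write Eq. (14) as $v''=v+h$, where $h=\langle K_{\rm f}(K_{\rm f}-1)\rangle/2$ is nonnegative and nonincreasing in $y$. The decaying solution obeys

$$(e^yv)'=-e^{2y}\int_y^\infty e^{-y'}h(y')\,dy'\le-e^{y-1}h(y+1). \tag{17}$$

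Thus $e^yv$ decreases to a limit $A_N$. Equations (15) and (16) give $12e^{-\epsilon_N}\le A_N\le e^{y_*}$, as well as $v(y)\le e^{y_*-y}$ for $y\ge y_*$.

Equation (17) also shows that $e^yh(y)$ is integrable at infinity. Since $h$ is monotone, $e^yh(y)\to0$. Finally, $v-h\le\Pr(K_{\rm f}\ge1)\le v$. For the scaled steady-state radius $Z_N=\ell\sqrt{2/(N-1)}$ we conclude that

$$1-e^{-V(y+\epsilon_N)}\le\Pr(Z_N>y)\le\min\{1,e^{y_*-y}\},\qquad\lim_{y\to\infty}e^y\Pr(Z_N>y)=A_N . \tag{18}$$

*The limit of large $N$.* By property (b), the scaled ranked distances increase stochastically with $N$. By Eq. (18) they are tight, so they converge jointly. In particular $Z_N$ converges to a variable $Z$, and all its moments converge. Equation (14) passes to the limit on $y>0$ by monotone convergence, so the argument based on Eq. (17) applies to $Z$ too. This is our second main result:

$$\boxed{\,\frac{\ell}{\sqrt N}\ \xrightarrow{\ \text{law}\ }\ \frac Z{\sqrt2},\qquad\Pr(Z>y)\simeq Ae^{-y}\ \ (y\to\infty),\qquad 12\le A\le e^{y_*}<18.6 .\,} \tag{19}$$

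For particles started at the origin, the scaled radius increases stochastically in both $N$ and $\tau$. The convergence in Eq. (19) therefore holds whenever $N\to\infty$ and $t/N\to\infty$, at any relative rate. Together with Eq. (12), this places the crossover at $t\sim N$.

The two constants measured in Ref. [10] now exist as limits:

$$C_2=\lim\frac{\bar\ell}{\sqrt N}=\frac{\langle Z\rangle}{\sqrt2},\qquad B=\lim\frac{\mathrm{var}\,\ell}N=\frac{\mathrm{var}\,Z}2 .$$

The exponential tail implies $0<B<\infty$, which proves that the steady-state radius is not self-averaging. Integrating the bounds (18) gives

$$\int_0^\infty(1-e^{-V(y)})\,dy=2\sqrt\pi\int_0^{\sqrt3}e^{z^2}\mathrm{erfc}\,z\,dz\ \le\ \langle Z\rangle\ \le\ 1+y_* .$$

The identity on the left follows by using $V$ as the integration variable, with $V'=-V\sqrt{1+V/3}$, and differentiating with respect to a parameter in the exponent. The two bounds are approximately 3.200 and 3.918, so

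$$2.26<C_2<2.78 . \tag{20}$$

The value 2.3 reported in Ref. [10] lies in this interval. Since $\bar\ell/\sqrt{N-1}$ increases with $N$, its finite-$N$ values approach $C_2$ from below.

*The other followers.* Fix $N$ and $k\le M$. The $k$th follower is beyond $y$ when $K_{\rm f}(y)\ge k$. Put $c_j=\beta(j)-\beta(j-1)=j$. For ages $\tau_1>\dots>\tau_k>\tau_{k+1}=0$, we have

$$\sum_j\beta(j)(\tau_j-\tau_{j+1})=\sum_jc_j\tau_j .$$

For an upper bound, count the $k$-tuples of followers beyond $y$ according to the times $\tau_j$ since their last resets. Resets occur at the constant total rate $\beta(M)$, and each starts a fresh Brownian path. While $j$ members of the tuple are present, the clocks of their own subsets ring at total rate $\beta(j)$, and any such ring destroys the tuple. Ignoring all other clocks and dropping the ordering of the ages, we obtain

$$\Pr[K_{\rm f}(y)\ge k]\le\beta(M)^k\prod_{j=1}^k\int_0^\infty e^{-c_j\tau}\,\mathrm{erfc}\frac y{\sqrt{4\tau}}\,d\tau=\beta(M)^k\prod_{j=1}^k\frac{e^{-y\sqrt{c_j}}}{c_j}.$$

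For a lower bound, consider an auxiliary system that starts empty and receives a new follower at the origin at each of the times $-\tau_1,\dots,-\tau_k$. By properties (a) and (b), the stationary system dominates it. None of its clocks rings before time 0 with probability $\exp(-\sum_jc_j\tau_j)$, and on that event its particles move freely. Hence

$$\Pr[K_{\rm f}(y)\ge k]\ge\prod_{j=1}^ke^{-c_j\tau_j}\,\mathrm{erfc}\frac y{\sqrt{4\tau_j}} .$$

Choosing $\tau_j=y/(2\sqrt{c_j})$ makes the two exponents agree:

$$\boxed{\,\ln\Pr[K_{\rm f}(y)\ge k]=-\big(1+\sqrt2+\dots+\sqrt k\big)\,y+O(\ln y),\qquad y\to\infty .\,} \tag{21}$$

*The center of mass.* Given the distances, the signs of the followers' positions are independent and symmetric. In the original units, the mean square of the sum of their positions is therefore $2\int_0^\infty x\,v\,dx$. For $x<\sqrt N$, Eq. (6) gives $|v-NR_0|\le1$. By Eq. (15), larger distances contribute $O(N)$. The variance of the swarm's center of mass is thus

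$$\frac{6\ln N+O(1)}N . \tag{22}$$

## V. Dynamics of the leader

We keep the scaled units and start the particles at the origin. By property (b), the leader can be coupled with one free reflected Brownian motion $\hat X$ so that $X\ge\hat X$.

For any $a>0$, properties (a) and (c) give $m(a,\tau)\le1+v(a)$. Since $m$ is a subsolution of the heat equation,

$$\Pr(X>y)\le m(y,\tau)\le[1+v(a)]\,\mathrm{erfc}\frac{y-a}{\sqrt{4\tau}},\qquad y>a .$$

Integrating and subtracting $\langle\hat X\rangle=\sqrt{4\tau/\pi}$, we find

$$\langle X-\hat X\rangle\le a+v(a)\sqrt{4\tau/\pi}.$$

Choose $a=y_*+\frac12\ln(1+\tau)$, so that $v(a)\le(1+\tau)^{-1/2}$. In the original units,

$$\langle|X-\hat X|\rangle\le\sqrt{\frac{N-1}2}\left[y_*+\frac2{\sqrt\pi}+\frac12\ln\Big(1+\frac{2t}{N-1}\Big)\right] \tag{23}$$

for all $N$ and $t$. The right side is $o(\sqrt t)$ whenever $t/N\to\infty$. In this regime Eq. (23) proves the half-Gaussian law and the growth $\bar X\simeq2\sqrt{t/\pi}$ proposed in Ref. [10]. It does not determine the subleading shift, which was taken there to be $\bar\ell$.

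## VI. Many-particle competition

Now let groups of a fixed size $n\ge2$ compete, each at rate $\lambda=N/\binom Nn\simeq n!\,N^{1-n}$. There are $n-1$ leaders and $M=N-n+1$ followers, and $\ell$ is the $n$th largest distance. The hydrodynamic equation and its steady state [10] are

$$R_t=R_{xx}-R^n,\qquad R_0=(1+x/b)^{-p},\qquad p=\frac2{n-1},\qquad b^2=p(p+1).$$

Equation (5) was proved for all group sizes, so $m\ge NR$. Also

$$\beta(k)=N\binom kn\Big/\binom Nn\ge N\left[\frac{(k-n+1)_+}M\right]^n .$$

Hence $w=(m-n+1)/M$ obeys $w_t\le w_{xx}-w_+^n$, and $w\le R$ as before. For all $N\ge n$ and any independent, identically distributed initial positions,

$$\boxed{\,0\le\langle K\rangle-NR\le(n-1)(1-R),\qquad\langle|K-NR|\rangle\le n-1+\sqrt{NR}.\,} \tag{24}$$

*The halo.* For $0<\epsilon<1$ and all $k$,

$$\beta(k)\ge N^{1-n}\big[(1-\epsilon)^nk^n-(n/\epsilon)^{n-1}k\big],$$

as one sees by treating $k\ge n/\epsilon$ and $k<n/\epsilon$ separately. Jensen's inequality and comparison then replace Eq. (8) by

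$$NR\le m\le(1-\epsilon)^{-2}\exp\!\big[(n/\epsilon N)^{n-1}t\big]\,NR .$$

Thus $m/(NR)\to1$ uniformly in $x$ when $t\ll N^{n-1}$.

In Eq. (9) the left side becomes $R_0(x)\,Q\big(p+\frac12,(x+b)^2/4t\big)$, which solves $w_t=w_{xx}-R_0^{n-1}w$. Equation (10) becomes $R\asymp t^{-p/2}\xi^{p-1}e^{-\xi^2}$.

The proof of the Poisson limit now applies with $\Lambda=\ln(Nt^{-p/2})$. Indeed, the boundary value is again at most $Ce^\Lambda$, and the loss exponent is $sR_0(a)^{n-1}\le2b^2/\xi^2$. For $2\ln N\le t\ll N^{n-1}$ we obtain

$$\Pr(\ell\le x)\to e^{-u}\sum_{j=0}^{n-1}\frac{u^j}{j!},\qquad \frac{\ell^2}{4t}=\Lambda+\frac{p-1}2\ln\Lambda+O(1). \tag{25}$$

*The steady state.* In scaled units, with the leaders at infinity, the followers have

$$\lambda_j=\binom{n-1}{j-1},\qquad\beta(k)=\binom{k+n-1}n,\qquad c_j=\binom{j+n-2}{n-1}.$$

For integers $k'\ge\max(k,n-1)$,

$$\binom{k'}n-\binom kn\ge k'-k-(n-1-k)_+ .$$

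Comparison with $n-1$ free particles gives $\langle(n-1-K)_+\rangle\le(n-1)\,\mathrm{erf}(y/\sqrt{4\tau})$. Equation (13) therefore holds for $\delta=\langle n-1+K^\uparrow-K\rangle$, with its last term multiplied by $n-1$.

The functions $U$ and $V$ are now the decaying solutions, infinite at $y=0$, of

$$U''=\frac{U(U+1)\cdots(U+n-1)}{n!},\qquad V''=\sum_{j=1}^n\binom{n-1}{j-1}\frac{V^j}{j!}.$$

Both exist and are given by quadrature, because the right sides grow as an $n$th power. The first right side is convex, so Jensen's inequality gives $v\le U$. The second is at least $Mg(V/M)$, which gives Eq. (16). It also equals $V+O(V^2)$, so $e^yV(y)$ has a positive limit.

We again define $y_*$ by $U(y_*)=1$. The function $h=\langle\beta(K_{\rm f})-K_{\rm f}\rangle$ is nonincreasing and is at least $\langle\binom{K_{\rm f}}2\rangle$. Equations (17) and (18), and the passage to $N=\infty$, thus go through unchanged. As $N\to\infty$ and $t/N^{n-1}\to\infty$,

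$$\frac{\ell}{N^{(n-1)/2}}\ \xrightarrow{\ \text{law}\ }\ \frac{Z^{(n)}}{\sqrt{n!}},\qquad\Pr(Z^{(n)}>y)\simeq A^{(n)}e^{-y},\qquad0<A^{(n)}<\infty, \tag{26}$$

with convergence of all moments. The proof of Eq. (21) was written in terms of the $c_j$. At finite $N$ it gives

$$\ln\Pr[K_{\rm f}(y)\ge k]=-y\sum_{j=1}^k\binom{j+n-2}{n-1}^{1/2}+O(\ln y). \tag{27}$$

*The leaders.* By property (b), the ranked leaders $X_j$ dominate the ranked distances $\hat X_j$ of $n-1$ independent free particles. In scaled units, $\sum_{j<n}X_j=\int_0^\infty\min(K,n-1)\,dy$. We bound the mean of the integrand by $n-1$ for $y\le a$, and by $[n-1+v(a)]\,\mathrm{erfc}[(y-a)/\sqrt{4\tau}]$ for $y>a$. With $a$ chosen as in Sec. V, this gives, in the original units,

$$\sum_{j<n}\langle|X_j-\hat X_j|\rangle\le\frac1{\sqrt\lambda}\left\{(n-1)\Big[y_*+\frac12\ln(1+\lambda t)\Big]+\frac2{\sqrt\pi}\right\}. \tag{28}$$

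The independence of the leaders, assumed in Ref. [10], therefore holds on the scale $\sqrt t$ whenever $t\gg N^{n-1}$.

## VII. Discussion

Hydrodynamics predicts the mean number of particles beyond any distance to within $n-1$, the number of leaders, at every time. Its relative error at the edge is small as long as $t\ll N^{n-1}$. During that stage the outermost particles have Poisson statistics and the radius is self-averaging.

At $t\sim N^{n-1}$, competitions among the outermost particles themselves become frequent. The power-law profile is then cut off exponentially, and the radius acquires fluctuations comparable with its mean. Equations (21) and (27) show that distant followers suppress one another.

The proof of Eq. (24) uses little about the free motion. It requires that the motion preserve order and have no atoms at positive times. The distance of a $d$-dimensional Brownian particle from the origin has both properties. Equation (24) therefore holds in every dimension, with

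$$R_t=R_{xx}-\frac{d-1}xR_x-R^n,$$

understood in integral form with the kernel $\partial_yq_t$.

We have not found the full distribution of $Z$ in closed form, so the exact values of $C_2$, $B$ and $A$ remain open. It would also be interesting to remove the logarithm from Eq. (23) and to find the constant shift in the mean position of the leader.
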